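\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\n}{\noindent}
\newcommand{\vp}{\varepsilon}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{WEAK COMPACTNESS AND THE HAAGERUP CONSTANT OF CROSSED PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the reduced crossed product of a separable nuclear
$C^*$-algebra by a countable weakly amenable group has the completely bounded
approximation property. This happens exactly when the finite rank
approximations of the algebra can be made asymptotically equivariant in the
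completely bounded norm, and Haagerup's constant is then at most that of the
group. For actions of free groups it is therefore always $1$ or $\infty$. The
property is also equivalent to its weak$^*$ counterpart for the crossed product
of the second dual, and to being a quotient of some $C^*$-algebra which has it.
\end{abstract}

\n 2020 Mathematics Subject Classification Numbers: 46L55, 46L07, 46L10

\section{Introduction}\label{sec1}

The Haagerup constant $\Lambda(\cl A)$ of a $C^*$-algebra is the least $C$ for
which the identity map is a point norm limit of finite rank maps of completely
bounded norm at most $C$. When it is finite, $\cl A$ has the {\it completely
bounded approximation property} (CBAP), \cite{CH,DH,H}. Normal maps and point
$w^*$-convergence define a constant $\Lambda_w(\cl M)$ for von~Neumann
algebras, and a discrete group $G$ is {\it weakly amenable} when
$\Lambda(G)=\Lambda(C^*_r(G))$ is finite. Crossed products by amenable groups
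leave $\Lambda$ unchanged, as was shown by Sinclair and Smith for discrete
groups, \cite{SS2}, and by Nilsen and Smith in general, \cite{NS}. For
non-amenable groups the trivial action suggests the formula
\begin{equation}\label{eq1.1}
\Lambda(\cl A\times_{\alpha,r}G)=\Lambda(\cl A)\Lambda(G),
\end{equation}
but the last section of \cite{NS} points out that not even an upper bound is
possible. In Haagerup's example $C(\bb T^2)\times_{\alpha,r}SL(2,\bb Z)$ the
right side is $1$ and the left side is $\infty$. McKee, \cite{M}, raised the
problem of deciding which crossed products have the CBAP, and gave a criterion
in terms of Herz--Schur multipliers of the crossed product. The purpose of this
paper is to solve the problem, for nuclear algebras and weakly amenable groups,
by a condition on the action alone.

We call an action $\alpha$ of $G$ on $\cl A$ {\it weakly compact} if there is a
net of finite rank complete contractions $S_\gamma\colon\cl A\to\cl A$ such that
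\begin{equation}\label{eq1.2}
\lim_\gamma\|S_\gamma(a)-a\|=0,\qquad
\lim_\gamma\|\alpha_gS_\gamma-S_\gamma\alpha_g\|_{cb}=0,
\qquad a\in\cl A,\ g\in G.
\end{equation}
Let $\cl A$ be separable and nuclear and let $G$ be countable. Our main result
(Theorem~\ref{thm6.1}) is that the CBAP for $\cl A\times_{\alpha,r}G$ forces
$\alpha$ to be weakly compact, that the converse holds when $G$ is weakly
amenable, and that
\begin{equation}\label{eq1.3}
\Lambda(\cl A\times_{\alpha,r}G)\le\Lambda(G)\qquad\text{or}\qquad
\Lambda(\cl A\times_{\alpha,r}G)=\infty .
\end{equation}
If $\cl A$ has an invariant state, then (\ref{eq1.1}) holds whenever its left
side is finite. For weakly amenable $G$ we also prove that the CBAP for
$\cl A\times_{\alpha,r}G$ is equivalent to
$\Lambda_w(\cl A^{**}\times_\alpha G)<\infty$, and that it follows from the
existence of a $*$-homomorphism onto $\cl A\times_{\alpha,r}G$ from any
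$C^*$-algebra with the CBAP. In particular, Haagerup's example is an exact
$C^*$-algebra which is not a quotient of an algebra with the CBAP.

The terminology and the idea of such an obstruction come from Ozawa and Popa,
\cite{OP}, and Ozawa, \cite{O2}. They showed that, in a finite von~Neumann
algebra with $\Lambda_w<\infty$, the normalizer of an injective subalgebra acts
weakly compactly on it. Relative and non-tracial versions are in
\cite{PV,BHV}, and a converse for trace preserving actions follows by combining
\cite{OP} with \cite{A}. These arguments use a trace, on the algebra or on its
continuous core, and they use approximating maps which converge on the whole
von~Neumann algebra. Here we must deal with all representations of $\cl A$,
and the given maps converge only on the $C^*$-algebra.

The second section collects the results that we quote. In the third we prove
the upper estimate, and we reduce weak compactness to the existence of one
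equivariant map on $\cl A^{**}\vt(\cl A^{**})'$. The fourth section contains a
fixed point theorem. It develops Ozawa's use of the parallelogram law, with a
stationary random walk taking the place of an invariant trace. In the fifth
section we apply it in an ultrapower, and then recover convergence on the
von~Neumann algebra by passing twice to a standard form. The results on actions
and coactions are deduced in the sixth section, and the last one discusses
their limits.

\section{Preliminaries}\label{sec2}

Groups are countable and discrete unless we say otherwise. We write $\odot$,
$\otimes$ and $\vt$ for the algebraic, minimal and von~Neumann tensor products.
General references are \cite{BO,ER,T}. For a system $(\cl A,G,\alpha)$ we
regard $\cl A\times_{\alpha,r}G$ as a subalgebra of the von~Neumann crossed
product $\cl A^{**}\times_\alpha G\subseteq\cl A^{**}\vt B(\ell^2(G))$. The
canonical unitaries are $u_g$ and the canonical conditional expectation is $E$.
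An element $x$ with Fourier coefficients $a_g=E(xu_g^*)$ has matrix entries
\begin{equation}\label{eq2.1}
x_{s,t}=\alpha_s^{-1}(a_{st^{-1}}),\qquad s,t\in G.
\end{equation}
For a map $S$ on $\cl A$ we put $g\cdot S=\alpha_gS\alpha_g^{-1}$.

If $G$ is weakly amenable, then there are finitely supported functions $\phi$
on $G$, converging pointwise to $1$, for which the normal maps
$m_\phi(au_g)=\phi(g)au_g$ satisfy $\|m_\phi\|_{cb}\le\Lambda(G)$
(\cite{H}, or Chapter~12 of \cite{BO}). Such a group is exact, \cite{HK}. By
\cite{O1} this means that, given $\vp>0$ and a finite $K\subseteq G$, there are
a finite $L\subseteq G$ and non-negative unit vectors $\zeta_s\in\ell^2(G)$,
$s\in G$, with
\begin{equation}\label{eq2.2}
\zeta_s(r)=0\ \text{ if } sr^{-1}\notin L,\qquad
1-\langle\zeta_s,\zeta_t\rangle<\vp\ \text{ if } st^{-1}\in K.
\end{equation}

The second dual of a nuclear $C^*$-algebra is injective. If
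$\cl N\subseteq B(H)$ is injective, then $a\otimes b\mapsto ab$ extends to a
$*$-homomorphism on $\cl N\otimes\cl N'$ (\cite{C}, and Chapters~3 and 9 of
\cite{BO}). From \cite{ER} we need two facts. The finite rank maps on $\cl A$,
with the completely bounded norm, form the subspace $\cl A^*\odot\cl A$ of
$\cl A^*\otimes\cl A$. Also, every complete contraction $\cl N_*\to\cl M$ has
the form $f\mapsto R_f(y)$, where $y$ is a contraction in $\cl N\vt\cl M$ and
$R_f$ is the slice map. If $\cl Q$ is a $C^*$-algebra and
$S=\sum_kf_k(\cdot)a_k\colon\cl Q\to\cl N$ has finite rank, we define
\begin{equation}\label{eq2.3}
\widetilde S(y)=\sum_ka_kR_{f_k}(y),\qquad y\in\cl Q^{**}\vt\cl N'.
\end{equation}
This is the unique normal map with $\widetilde S(x\otimes b)=S^{**}(x)b$, and it
is an $\cl N'$-bimodule map.

The standard form of $\cl M$ is the $\cl M$-bimodule $L^2(\cl M)$, \cite{H2}. The
right action of $b$ is $b^\circ=Jb^*J$, and we use the same notation for
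$b\in\cl M'$. Each $\varphi\in\cl M_*^+$ has a canonical representing vector
$\varphi^{1/2}$, and these vectors span $L^2(\cl M)$. An action $\beta$ is
implemented by the unitaries $U_g\varphi^{1/2}=(\varphi\beta_g^{-1})^{1/2}$,
which commute with $J$. The standard form of a tensor product, or of a direct
integral, is the tensor product or direct integral of the standard forms. If
$\cl E$ is a faithful normal conditional expectation of $\cl M$ onto a
$\sigma$-finite subalgebra $\cl R$, then
\begin{equation}\label{eq2.4}
\varphi^{1/2}\mapsto(\varphi\cl E)^{1/2}
\end{equation}
extends to an isometric $\cl R$-bimodule map $L^2(\cl R)\to L^2(\cl M)$ (see
Section~2 of \cite{JX}).

Fix a free ultrafilter $\cl U$ on $\bb N$. The Banach space ultrapower of
$\cl M_*$ is the predual of a von~Neumann algebra $\cl M_{\cl U}$, in which the
bounded sequences from $\cl M$ give a $w^*$-dense $C^*$-subalgebra. Its
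standard form is the Hilbert space ultrapower $L^2(\cl M)_{\cl U}$, with all
the structure defined termwise, \cite{R,AH}. We identify $\cl M$ with the
constant sequences; this inclusion need not be normal. From the description of
the predual, a normal representation of $\cl M$ on $K$ induces a normal
representation of $\cl M_{\cl U}$ on $K_{\cl U}$. Likewise, bounded sequences of
normal maps $\Phi^n\colon\cl M\to\cl R$ induce normal maps
$\cl M_{\cl U}\to\cl R$ by $(y_n)\mapsto w^*\text{-}\lim_{\cl U}\Phi^n(y_n)$.

Finally, let $G$ act on $\cl N$, represented standardly on $H$. An
{\it equivariant product map} for $\cl N$ is a unital completely positive map
$\Psi\colon\cl N\vt\cl N'\to B(H)$ such that
\begin{equation}\label{eq2.5}
\Psi(a\otimes b)=ab,\qquad \Psi\circ\Ad(U_g\otimes U_g)=\Ad U_g\circ\Psi
\end{equation}
for $a\in\cl N$, $b\in\cl N'$, $g\in G$. It is not required to be normal.

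\section{Weakly compact actions}\label{sec3}

We begin with the upper estimate, which does not use nuclearity.

\begin{thm}\label{thm3.1}
Let $\alpha$ be a weakly compact action of a weakly amenable group $G$ on
$\cl A$. Then $\Lambda(\cl A\times_{\alpha,r}G)\le\Lambda(G)$. If the net in
(\ref{eq1.2}) can be chosen so that $S_\gamma^{**}\to I$ in the point
$w^*$-topology, then also $\Lambda_w(\cl A^{**}\times_\alpha G)\le\Lambda(G)$.
\end{thm}

\begin{proof}
Fix one of the functions $\phi$ of Section~\ref{sec2}, with support $K$, and fix
$\vp>0$. Choose $L$ and $\zeta_s$ as in (\ref{eq2.2}). Let $S=S_\gamma^{**}$, with
$\gamma$ so large that $\|g\cdot S-S\|_{cb}\le\vp$ for $g\in L$. On the space
$X_K$ of sums $x=\sum_{g\in K}a_gu_g$, $a_g\in\cl A^{**}$, define
$\widehat S(x)=\sum S(a_g)u_g$. By (\ref{eq2.1}),
$\widehat S(x)_{s,t}=(s^{-1}\cdot S)(x_{s,t})$.

Let $D_r$ be the diagonal operator $s\mapsto\zeta_s(r)$ on $\ell^2(G)$. Since
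$\sum_rD_r^2=1$, the formula
\begin{equation}\label{eq3.1}
R(x)=\sum_r(1\otimes D_r)\,\big((r^{-1}\cdot S)\otimes I\big)(x)\,(1\otimes D_r)
\end{equation}
defines a complete contraction on $\cl A^{**}\vt B(\ell^2(G))$. It acts on the
$(s,t)$ entry by the map $\sum_r\zeta_s(r)\zeta_t(r)(r^{-1}\cdot S)$. When
$\zeta_s(r)\ne0$ we have
\[
\|r^{-1}\cdot S-s^{-1}\cdot S\|_{cb}=\|(sr^{-1})\cdot S-S\|_{cb}\le\vp,
\]
so for $st^{-1}\in K$ this map is within $2\vp$ of $s^{-1}\cdot S$ in the
completely bounded norm. A matrix supported on $\{st^{-1}\in K\}$ has norm at
most $|K|$ times the supremum of the norms of its entries. Thus
$\|\widehat S\|_{cb}\le1+2|K|\vp$ on $X_K$.

The map $T=\widehat Sm_\phi$ is normal, has finite rank, leaves
$\cl A\times_{\alpha,r}G$ invariant, and satisfies
\begin{equation}\label{eq3.2}
\|T\|_{cb}\le(1+2|K|\vp)\Lambda(G),\qquad
E(T(x)u_g^*)=\phi(g)S(E(xu_g^*)).
\end{equation}
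Choosing $\phi$, $\vp$ and $\gamma$ in this order, we obtain maps which converge
to $I$ on the elements $au_g$, $a\in\cl A$, and this proves the first statement.
The second follows from (\ref{eq3.2}), because the functionals
$x\mapsto f(E(xu_g^*))$, $f\in\cl A^*$, span a norm dense subspace of the predual.
\end{proof}

The next result is our means of verifying (\ref{eq1.2}).

\begin{thm}\label{thm3.2}
If $\cl N=\cl A^{**}$ has an equivariant product map $\Psi$, then $\alpha$ is
weakly compact, and the net in (\ref{eq1.2}) can be chosen so that
$S_\gamma^{**}\to I$ in the point $w^*$-topology.
\end{thm}

\begin{proof}
Let $\cl F=\cl A^*\odot\cl A$, with the completely bounded norm. We first show
that each $\varphi\in\cl F^*$ can be written as
\begin{equation}\label{eq3.3}
\varphi(S)=\langle\widetilde S(y)\xi,\eta\rangle,\qquad
y\in\cl N\vt\cl N',\quad \xi,\eta\in H,\quad \|y\|\|\xi\|\|\eta\|\le\|\varphi\|.
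\end{equation}
Embed $\cl A^*$ completely isometrically in some $B(K)$, and extend $\varphi$ to
$B(K)\otimes\cl A$ with the same norm. Then
$\varphi(f\otimes a)=\langle\sigma(f)\pi(a)\xi_0,\eta_0\rangle$ for commuting
non-degenerate representations $\sigma,\pi$ and vectors with
$\|\xi_0\|\|\eta_0\|=\|\varphi\|$. Every cyclic representation of $\cl A$ occurs
in $H$, so there are intertwining partial isometries $v,w$ into $H$ with initial
spaces $[\pi(\cl A)\xi_0]$ and $[\pi(\cl A)\eta_0]$. The complete contraction
$f\mapsto w\sigma(f)v^*$ of $\cl A^*$ into $\cl N'$ equals $f\mapsto R_f(y)$ for a
contraction $y$, and (\ref{eq3.3}) holds with $\xi=v\xi_0$, $\eta=w\eta_0$.

We wish to define $\widehat\Psi\in\cl F^{**}$ by
$\widehat\Psi(\varphi)=\langle\Psi(y)\xi,\eta\rangle$. This is well defined and
linear if, for finite sums,
\begin{equation}\label{eq3.4}
\sum_k\langle\widetilde S(y_k)\xi_k,\eta_k\rangle=0\ \text{ for all }S\in\cl F
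\quad\Longrightarrow\quad\sum_k\langle\Psi(y_k)\xi_k,\eta_k\rangle=0 .
\end{equation}
Choose $\zeta\in H$ whose vector functional on $\cl N$ dominates those of all the
$\xi_k$ and $\eta_k$. Then $\xi_k=b_k\zeta$ and $\eta_k=c_k\zeta$ with
$b_k,c_k\in\cl N'$. Both $\widetilde S$ and $\Psi$ are $\cl N'$-bimodule maps, so
the two sums are $\langle\widetilde S(y)\zeta,\zeta\rangle$ and
$\langle\Psi(y)\zeta,\zeta\rangle$ for
$y=\sum(1\otimes c_k^*)y_k(1\otimes b_k)$. Let $P\in\cl N'$ be the projection onto
$[\cl A\zeta]$. The hypothesis of (\ref{eq3.4}) says that $PR_f(y)P=0$ for all
$f\in\cl A^*$. Hence $(1\otimes P)y(1\otimes P)=0$, so $P\Psi(y)P=0$, proving
(\ref{eq3.4}). By (\ref{eq3.3}), $\|\widehat\Psi\|\le1$.

Goldstine's theorem now gives a net $S_\gamma$ in the unit ball of $\cl F$
converging to $\widehat\Psi$ in the $w^*$-topology. Since
$\widetilde{g\cdot S}=\Ad U_g\circ\widetilde S\circ\Ad(U_g\otimes U_g)^*$, the
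equivariance of $\Psi$ shows that $g\cdot S_\gamma-S_\gamma\to0$ weakly in $\cl F$.
Taking $y=x\otimes1$ in (\ref{eq3.3}) shows that $S_\gamma^{**}(x)\to x$ in the
$w^*$-topology for each $x\in\cl N$, and in particular that $S_\gamma(a)\to a$
weakly for $a\in\cl A$. Convex combinations of tails of this net satisfy
(\ref{eq1.2}), by Mazur's theorem, and retain the $w^*$-convergence.
\end{proof}

\section{A fixed point theorem}\label{sec4}

Let $G$ act on von~Neumann algebras $\cl M$ and $\cl R$, and denote both actions
by $\beta$. By a {\it kernel} we mean a family of normal maps
$\Phi_{s,t}\colon\cl M\to\cl R$, $s,t\in G$, such that
\begin{equation}\label{eq4.1}
\Phi_{sr,tr}=\beta_r^{-1}\Phi_{s,t}\beta_r,\qquad r,s,t\in G,
\end{equation}
and such that, for some $C$ and all finite $F\subseteq G$, the map
\begin{equation}\label{eq4.2}
M_F(\cl M)\to M_F(\cl R),\qquad (y_{s,t})\mapsto(\Phi_{s,t}(y_{s,t})),
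\end{equation}
has completely bounded norm at most $C$. A constant kernel is just an
equivariant normal completely bounded map.

\begin{thm}\label{thm4.1}
Let $G$ act on a von~Neumann algebra $\cl C$, and let $\cl Z$ be an invariant
$\sigma$-finite unital von~Neumann subalgebra of the center. If there is a kernel
of unital $\cl Z$-linear maps $\phi_{s,t}\colon\cl C\to\cl Z$, then there is an
equivariant normal conditional expectation of $\cl C$ onto $\cl Z$.
\end{thm}

\begin{proof}
Represent $\cl Z$ on $H=L^2(\cl Z)$, where it is maximal abelian. The maps
(\ref{eq4.2}) define a completely bounded map on $\cl C\otimes K(\ell^2(G))$.
Apply the factorization theorem for such maps (Theorem~B.7 of \cite{BO}) and take
the diagonal blocks of the two operators. This gives a unital representation
$\sigma$ of $\cl C$ on a space $K$, and $V_s,W_t\colon H\to K$ of norm at most
$C^{1/2}$, with
\begin{equation}\label{eq4.3}
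\phi_{s,t}(c)=V_s^*\sigma(c)W_t .
\end{equation}
Since each $\phi_{s,t}$ is normal, we may replace $\sigma$ by its normal part. We
may also multiply every $W_t$ by the projection onto the closed span of the spaces
$\sigma(\cl C)V_sH$. For $z\in\cl Z$, the range of $\sigma(z)W_t-W_tz$ then lies in
this span, and is orthogonal to it by $\cl Z$-linearity. Thus
$\sigma(z)W_t=W_tz$. Treating the $V_s$ in the same way, we obtain
$\sigma(z)V_s=V_sz$. For such intertwiners $X$ the operator $|X|^2=X^*X$ lies in
$\cl Z$. We now fix $\sigma$, and call a pair $(V,W)$ of families of intertwiners
{\it admissible} if they are bounded by $C^{1/2}$ and the maps (\ref{eq4.3}) are
unital and satisfy (\ref{eq4.1}).

Next we construct a stationary random walk, by the Metropolis rule. Let $\omega$
be a faithful normal state on $\cl Z$, and choose numbers $\vp_h=\vp_{h^{-1}}>0$,
$h\ne e$, with sum at most $1/2$. Define $p_h\in\cl Z$ by
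\begin{equation}\label{eq4.4}
\omega(p_hz)=\vp_h\,(\omega\wedge\omega\beta_h)(z),\quad h\ne e,\qquad
p_e=1-\sum_{h\ne e}p_h,
\end{equation}
where $\wedge$ is the infimum of measures. For $h\ne e$ we have
$0\le p_h\le\vp_h$ and $p_h$ has support $1$, while $p_e\ge1/2$. From
(\ref{eq4.4}), $\omega(p_h\beta_h^{-1}(z))=\omega(p_{h^{-1}}z)$, and so
\begin{equation}\label{eq4.5}
\omega\Big(\sum_hp_h\beta_h^{-1}(z)\Big)=\omega(z),\qquad z\in\cl Z.
\end{equation}

Given an admissible pair $(V,W)$, put $W^{0}=W$ and
\begin{equation}\label{eq4.6}
W^{n+1}_t=\sum_hW^n_{ht}\,\beta_t^{-1}(p_h).
\end{equation}
For a bounded family of intertwiners $X_h$, and $q_h=\beta_t^{-1}(p_h)$, expansion
of both sides gives
\begin{equation}\label{eq4.7}
\Big|\sum_hX_hq_h\Big|^2=\sum_hq_h|X_h|^2-\frac12\sum_{h,k}q_hq_k|X_h-X_k|^2 .
\end{equation}
In particular $W^n$ is bounded by $C^{1/2}$. Since
$\beta_{tr}^{-1}=\beta_r^{-1}\beta_t^{-1}$, the step (\ref{eq4.6}) preserves
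(\ref{eq4.1}), so each $(V,W^n)$ is admissible. Let $\phi^n$ be its kernel. In the
complete lattice of self-adjoint elements of $\cl Z$ define
\[
m_n=\sup_t\beta_t(|W^n_t|^2),\qquad
d_{n,h}=\inf_t\beta_t(|W^n_{ht}-W^n_t|^2).
\]
Apply (\ref{eq4.7}) with $X_h=W^n_{ht}$, keep in the last sum only the terms where
$h$ or $k$ is $e$, and apply $\beta_t$. As
$\beta_t(|W^n_{ht}|^2)\le\beta_h^{-1}(m_n)$, the supremum over $t$ gives
\begin{equation}\label{eq4.8}
m_{n+1}\le\sum_hp_h\beta_h^{-1}(m_n)-\frac12\sum_{h\ne e}p_hd_{n,h}.
\end{equation}
From (\ref{eq4.5}) and (\ref{eq4.8}), $\sum_n\omega(p_hd_{n,h})\le2C$ for each
$h\ne e$.

Now fix $s\in G$ and $c\in\cl C$, $\|c\|\le1$, and let
$x_n=\phi^n_{s,h}(c)-\phi^n_{s,e}(c)$. By (\ref{eq4.1}),
\begin{equation}\label{eq4.9}
x_n=\beta_t\big(V_{st}^*\,\sigma(\beta_t^{-1}(c))\,(W^n_{ht}-W^n_t)\big)
\end{equation}
for {\it every} $t\in G$. Hence $x_n^*x_n\le Cd_{n,h}$, and
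$\omega(p_hx_n^*x_n)\to0$. The functional $\omega(p_h\,\cdot)$ is faithful and the
$x_n$ are bounded, so $x_n\to0$ strongly. Let $W^\infty_t$ be the weak operator
limit of $W^n_t$ along $\cl U$. Then $(V,W^\infty)$ is admissible, and its kernel
does not depend on the second index.

Taking adjoints, $(W^\infty,V)$ is admissible and its kernel does not depend on
the first index. This property survives (\ref{eq4.6}) and weak limits. A second
application of the procedure therefore produces a constant kernel, which is an
equivariant normal unital $\cl Z$-linear map $\phi\colon\cl C\to\cl Z$.

It remains to obtain positivity. Replacing $\phi$ by its hermitian part, we may
assume that $\omega\phi$ is hermitian. Let $q\in\cl C$ be the support of its
positive part, and put
\[
\phi_+(c)=\phi(qcq),\qquad \phi_-(c)=-\phi((1-q)c(1-q)).
\]
Then $\omega(z\phi_\pm(c))=(\omega\phi)_\pm(zc)$ for $z\in\cl Z$, so $\phi_\pm$ are
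positive and $\phi=\phi_+-\phi_-$. For any normal state $\omega'$ on $\cl Z$ the
functionals $\omega'\phi_\pm$ have orthogonal supports, so
$\omega'\phi_+=(\omega'\phi)_+$. This characterizes $\phi_+$ in terms of $\phi$,
and shows that it is equivariant. Since $\phi_+(1)\ge1$, the map
$\phi_+(1)^{-1}\phi_+$ is the required expectation.
\end{proof}

We need the same conclusion when the range is a type I algebra.

\begin{cor}\label{cor4.2}
Let $G$ act on $\cl M$, and let $\cl R\subseteq\cl M$ be an invariant unital type I
von~Neumann subalgebra with separable predual, whose center $\cl Z$ is central in
$\cl M$. If there is a kernel of $\cl Z$-linear maps
$\Phi_{s,t}\colon\cl M\to\cl R$, each the identity on $\cl R$, then there is an
equivariant normal conditional expectation of $\cl M$ onto $\cl R$.
\end{cor}

\begin{proof}
The homogeneous summands of $\cl R$ are cut out by invariant central projections
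of $\cl M$, so we may assume that $\cl R=B(K)\vt\cl Z$. Then
$\cl M=B(K)\vt\cl C$, where $\cl C=\cl R'\cap\cl M$. Fix an abelian projection
$p\in\cl R$ of central support $1$, and choose $v_s\in\cl R$ with $v_s^*v_s=p$ and
$v_sv_s^*=\beta_s^{-1}(p)$. Since $p\cl Rp=\cl Zp$, we can define unital normal
$\cl Z$-linear maps $\phi_{s,t}\colon\cl C\to\cl Z$ by
\begin{equation}\label{eq4.10}
\phi_{s,t}(c)\,p=v_s^*\,\Phi_{s,t}(v_scv_t^*)\,v_t .
\end{equation}
They inherit the bound (\ref{eq4.2}). Another choice of $v_s$ differs by a unitary
in $\cl Z$, which cancels in (\ref{eq4.10}). To compute $\phi_{sr,tr}$ we may
therefore use $\beta_r^{-1}(v_s)v_r$ and $\beta_r^{-1}(v_t)v_r$ in place of $v_{sr}$
and $v_{tr}$. As $c$ commutes with $v_r$, this gives
\[
\phi_{sr,tr}(c)p
=v_r^*\,\beta_r^{-1}\big(v_s^*\Phi_{s,t}(v_s\beta_r(c)v_t^*)v_t\big)\,v_r
=\beta_r^{-1}\big(\phi_{s,t}(\beta_r(c))\big)\,p .
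\]
Thus $(\phi_{s,t})$ is a kernel, and Theorem~\ref{thm4.1} provides an equivariant
normal expectation $\phi\colon\cl C\to\cl Z$. The map $I\otimes\phi$ is the only
normal conditional expectation of $\cl M$ onto $\cl R$ which extends $\phi$, and
so it is also equivariant.
\end{proof}

\section{Normalizers of injective algebras}\label{sec5}

In this section we construct equivariant product maps. The following lemma will
be used twice. It is a form of the passage from hypertraces to Hilbert--Schmidt
vectors in \cite{C}; see \cite{OP,BMO} for related arguments.

\begin{lem}\label{lem5.1}
Let $G$ act on von~Neumann algebras $\cl M$ and $\cl R$, where $\cl R$ is
$\sigma$-finite. Let $\Theta\colon\cl M\to\cl R$ be an equivariant normal unital
completely positive map which is multiplicative on a unital $*$-subalgebra
$\cl D$, and suppose that $\Theta(\cl D)$ is $w^*$-dense in $\cl R$. Then there is
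an isometry $V\colon L^2(\cl R)\to L^2(\cl M)$, intertwining the canonical
unitaries, such that
\begin{equation}\label{eq5.1}
V(\Theta(d)\zeta\Theta(d'))=d\,(V\zeta)\,d',\qquad d,d'\in\cl D,\ \zeta\in L^2(\cl R).
\end{equation}
\end{lem}

\begin{proof}
By normality we may assume that $\cl D$ is $w^*$-closed. Let $f$ be the support
projection of $\Theta$. The left ideal
$\{x\colon\Theta(x^*x)=0\}=\cl M(1-f)$ is invariant under right multiplication by
$\cl D$, since $\cl D$ lies in the multiplicative domain. Thus $f$ commutes with
$\cl D$, and $\Theta$ maps $\cl Df$ isomorphically onto $\cl R$. When these two
algebras are identified, $\Theta$ is a faithful normal conditional expectation of
$f\cl Mf$ onto $\cl R$. Let $V$ be the isometry (\ref{eq2.4}) into
$L^2(f\cl Mf)=fL^2(\cl M)f$. It satisfies (\ref{eq5.1}), and it is equivariant
because $V\varphi^{1/2}=(\varphi\Theta)^{1/2}$.
\end{proof}

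\begin{thm}\label{thm5.2}
Let $\cl M$ be a von~Neumann algebra with separable predual. Suppose that either
$\Lambda_w(\cl M)<\infty$, or there is a $*$-homomorphism
$\pi\colon\cl B\to\cl M$ with $w^*$-dense range, where $\cl B$ has the CBAP. Let
$E$ be a normal conditional expectation of $\cl M$ onto an injective von~Neumann
subalgebra $\cl N$, and let $G$ be a countable group of unitaries in $\cl M$ such
that $\Ad u$ commutes with $E$ for all $u\in G$. Then $\cl N$ has an equivariant
product map for the action of $G$ by conjugation.
\end{thm}

\begin{proof}
(1)~~Let $\bb F$ be the free group on a countable set consisting of $G$ together
with unitaries which generate $\cl N$, and let
$\rho\colon C^*(\bb F)\to\cl M$ be the natural $*$-homomorphism. We claim that
$\rho$ is a point $w^*$-limit of finite rank maps
$T_n\colon C^*(\bb F)\to\cl M$ with $\|T_n\|_{cb}\le C$ for some $C$.

This is clear if $\Lambda_w(\cl M)<\infty$. In the other case we may take $\cl B$
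and $\pi$ to be unital, since adjoining a unit preserves the CBAP. By Kaplansky's
theorem, each unitary of $\cl M$ is a strong$^*$ limit of unitaries $\pi(e^{ib})$
with $b=b^*\in\cl B$. Since $\bb F$ is free, $\rho$ is a point $w^*$-limit of maps
$\pi\tau$, where $\tau\colon C^*(\bb F)\to\cl B$ is a $*$-homomorphism. Each of
these is a point norm limit of maps $\pi T\tau$, where $T$ has finite rank and
$\|T\|_{cb}\le\Lambda(\cl B)$. Separability allows us to extract a sequence, and
the claim follows.

\medskip
\n (2)~~The elements $s\in\bb F$ with $\rho(s)\in\cl N$ form a normal subgroup. Let
$\cl Q\subseteq C^*(\bb F)$ be the $C^*$-algebra which it generates, so that
$\rho(\cl Q)$ is $w^*$-dense in $\cl N$. The group $\bb F$ acts on $\cl Q$ by
conjugation and on $\cl N$ by $\Ad\rho(s)$, and $E$ is $\bb F$-equivariant. From
now on equivariance refers to $\bb F$. Put $H=L^2(\cl N)$, let $\cl Z$ be the center
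of $\cl N$, and define
\[
\cl L=\cl Q^{**}\vt\cl N',\qquad \cl R=\cl Z'\subseteq B(H).
\]
Then $\cl R$ is type I, has center $\cl Z$, and is generated by $\cl N$ and $\cl N'$.

As in the theory of Herz--Schur multipliers of crossed products, \cite{MTT},
consider the finite rank maps $T^n_{s,t}\colon\cl Q\to\cl N$ given by
\begin{equation}\label{eq5.2}
T^n_{s,t}(x)=E\big(\rho(s)^*\,T_n(sxt^{-1})\,\rho(t)\big),\qquad s,t\in\bb F.
\end{equation}
They satisfy (\ref{eq4.1}), and $T^n_{s,t}(x)\to\rho(x)$ in the $w^*$-topology. For
finite $F\subseteq\bb F$, the associated map $M_F(\cl Q)\to M_F(\cl N)$ is composed
of $T_n\otimes I$, $E\otimes I$ and two conjugations by diagonal unitaries, so its
completely bounded norm is at most $C$. It has finite rank, so the tensor product
of its normal extension with the identity on $\cl N'$ takes $M_F(\cl L)$ into
$M_F(\cl N\odot\cl N')$. Multiplication is a $*$-homomorphism on
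$\cl N\otimes\cl N'$, because $\cl N$ is injective. Hence the maps
$\widetilde{T^n_{s,t}}\colon\cl L\to\cl R$ of (\ref{eq2.3}) form a kernel with
constant $C$.

Their limits along $\cl U$ are normal maps
$\Phi_{s,t}\colon\cl L_{\cl U}\to\cl R$. These again form a kernel, the bound
(\ref{eq4.2}) extending from bounded sequences by Kaplansky's theorem. They are
linear over $1\otimes\cl Z$, which is central in $\cl L_{\cl U}$, and
\begin{equation}\label{eq5.3}
\Phi_{s,t}(x\otimes b)=\rho(x)b,\qquad x\in\cl Q,\ b\in\cl N'.
\end{equation}

\medskip
\n (3)~~Let $\cl D$ be the $w^*$-closure of $\cl Q\odot\cl N'$ in $\cl L_{\cl U}$. By
(\ref{eq5.3}), all the maps $\Phi_{s,t}$ restrict to the same equivariant normal
$*$-homomorphism of $\cl D$ onto $\cl R$. Its support is an invariant central
projection $p$ of $\cl D$, and we identify $\cl Dp$ with $\cl R$. The center of
$\cl Dp$ is $(1\otimes\cl Z)p$, which is central in $p\cl L_{\cl U}p$. Thus
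Corollary~\ref{cor4.2} applies to $\cl R\subseteq p\cl L_{\cl U}p$. Composing the
resulting expectation with compression by $p$, we obtain an equivariant normal
unital completely positive map
\begin{equation}\label{eq5.4}
\Theta\colon\cl L_{\cl U}\to\cl R,\qquad \Theta(x\otimes b)=\rho(x)b,\quad
x\in\cl Q,\ b\in\cl N'.
\end{equation}
The rest of the proof replaces the auxiliary algebra $\cl Q$ by $\cl N$ itself.

\medskip
\n (4)~~We identify the Hilbert--Schmidt operators on $H$ with $H\otimes H$ by letting
$\langle\,\cdot\,,\eta\rangle\xi$ correspond to $\xi\otimes J\eta$. Left and right
multiplication by $y$ become $y\otimes1$ and $1\otimes y^\circ$. Let
$\cl N=\int^\oplus\cl N_\lambda$, $H=\int^\oplus H_\lambda$ be the central
decomposition into factors in standard form, and make the same identification in
each fiber. Then
\begin{equation}\label{eq5.5}
\cl R=\int^\oplus B(H_\lambda),\qquad L^2(\cl R)=\int^\oplus H_\lambda\otimes H_\lambda .
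\end{equation}
The commutant of the left and right actions of $\cl N$ on $L^2(\cl R)$ is
\[
\cl S=\int^\oplus\cl N_\lambda'\vt\cl N_\lambda ,
\]
and $\bb F$ acts on $\cl S$ by conjugation with the canonical unitaries of
$L^2(\cl R)$.

Since $H$ is also the standard form of $\cl N'$, Lemma~\ref{lem5.1} applied to
(\ref{eq5.4}) gives an equivariant isometry
$V\colon L^2(\cl R)\to(L^2(\cl Q^{**})\otimes H)_{\cl U}$. Define an equivariant
normal unital completely positive map by
\begin{equation}\label{eq5.6}
\Xi(y)=V^*(1\otimes y)V,\qquad y\in B(H)_{\cl U}.
\end{equation}
The operator $1\otimes y$ commutes with the left and right actions of
$\cl Q\otimes1$. By (\ref{eq5.1}), $\Xi(y)$ commutes with the left and right actions
of $\rho(\cl Q)$, so it lies in $\cl S$. For $b\in\cl N'$, the operators $1\otimes b$
and $1\otimes b^\circ$ in (\ref{eq5.6}) are left and right multiplication by
$1\otimes b\in\cl L$. Thus, in the coordinates (\ref{eq5.5}),
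\begin{equation}\label{eq5.7}
\Xi(ab)=b\otimes a,\qquad a\in\cl N,\ b\in\cl N'.
\end{equation}
In particular $\Xi$ is multiplicative on the $*$-algebra generated by $\cl N$ and
$\cl N'$, and maps it onto a $w^*$-dense subalgebra of $\cl S$.

\medskip
\n (5)~~We can therefore apply Lemma~\ref{lem5.1} to $\Xi$, obtaining an equivariant
isometry
\[
W\colon L^2(\cl S)=\int^\oplus H_\lambda\otimes H_\lambda\ \longrightarrow\
L^2(B(H))_{\cl U}=(H\otimes H)_{\cl U}.
\]
The algebra $\cl N\vt\cl N'$ acts on $H\otimes H$, and hence termwise on its
ultrapower. The canonical unitaries on $H\otimes H$ are $U_s\otimes U_s$, so
$\Psi_0(y)=W^*yW$, $y\in\cl N\vt\cl N'$, is an equivariant unital completely positive
map.

Each such $y$ commutes with $\cl N'\otimes1$ and $1\otimes\cl N$, which are the left
and right actions of $\cl N'\subseteq B(H)$. By (\ref{eq5.1}) and (\ref{eq5.7}),
$\Psi_0(y)$ commutes with $b\otimes1$ and $b^\circ\otimes1$ on $L^2(\cl S)$, for all
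$b\in\cl N'$. These generate $\int^\oplus B(H_\lambda)\otimes1$. Hence $\Psi_0$ maps
into the range of the normal embedding
\[
\iota\colon\cl R\to B(L^2(\cl S)),\qquad \iota(r)=\int^\oplus1\otimes r_\lambda .
\]
For $a\in\cl N$ and $b\in\cl N'$, the operator $a\otimes b$ on $H\otimes H$ is left
multiplication by $a$ followed by right multiplication by $b^\circ\in\cl N$. Thus
$\Psi_0(a\otimes b)$ is left multiplication by $\Xi(a)=1\otimes a$ followed by right
multiplication by $\Xi(b^\circ)=1\otimes b^\circ$, that is,
\begin{equation}\label{eq5.8}
\Psi_0(a\otimes b)=\iota(ab).
\end{equation}
This shows that $\iota$ is equivariant on the products $ab$, and so on $\cl R$. Then
$\Psi=\iota^{-1}\Psi_0$ satisfies (\ref{eq2.5}) for the group $\bb F$, and in
particular for $G$.
\end{proof}

\section{Actions and coactions}\label{sec6}

We are now in a position to prove the main theorem.

\begin{thm}\label{thm6.1}
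Let a countable group $G$ act on a separable nuclear $C^*$-algebra $\cl A$, and
consider the following conditions.
\begin{itemize}
\item[(i)] $\cl A\times_{\alpha,r}G$ has the CBAP;
\item[(ii)] $\cl A\times_{\alpha,r}G$ is a quotient of a $C^*$-algebra with the CBAP;
\item[(iii)] $\Lambda_w(\cl A^{**}\times_\alpha G)<\infty$;
\item[(iv)] $\Lambda_w(z\cl A^{**}\times_\alpha G)<\infty$ for each invariant central
projection $z$ such that $z\cl A^{**}$ has separable predual;
\item[(v)] $\alpha$ is weakly compact.
\end{itemize}
Each of (i)--(iv) implies (v). If $G$ is weakly amenable, then all five are
equivalent, and when they hold
\begin{equation}\label{eq6.1}
\Lambda(\cl A\times_{\alpha,r}G)\le\Lambda(G),\qquad
\Lambda_w(\cl A^{**}\times_\alpha G)\le\Lambda(G).
\end{equation}
\end{thm}

\begin{proof}
Clearly (i) implies (ii) and (iii) implies (iv). Choose a maximal orthogonal family
$\{z_j\}$ of projections as in (iv). The direct sum of the $G$-translates of a cyclic
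representation of $\cl A$ acts on a separable space, so $\sum z_j=1$. Each
$\cl N_j=z_j\cl A^{**}$ is injective, and $\cl A\times_{\alpha,r}G$ maps onto a
$w^*$-dense subalgebra of $\cl M_j=\cl N_j\times_\alpha G$. If (ii) or (iv) holds, then
Theorem~\ref{thm5.2}, applied to $\cl N_j\subseteq\cl M_j$ and the unitaries $u_g$,
gives equivariant product maps $\Psi_j$ for $\cl N_j$. Then
\[
\Psi(y)=\sum_j\Psi_j((z_j\otimes z_j)y)
\]
is an equivariant product map for $\cl A^{**}$. By Theorem~\ref{thm3.2}, (v) holds,
with a net for which $S_\gamma^{**}\to I$.

Now let $G$ be weakly amenable. By Theorem~\ref{thm3.1}, (v) implies (i) and the
first inequality in (\ref{eq6.1}). We have just seen that (i) provides a net with
$S_\gamma^{**}\to I$, so the second part of Theorem~\ref{thm3.1} gives (iii) and the
second inequality.
\end{proof}

This proves (\ref{eq1.3}), which is vacuous when $\Lambda(G)=\infty$. With an
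invariant state we obtain the exact value, for every group.

\begin{cor}\label{cor6.2}
Let a countable group $G$ act on a separable nuclear $C^*$-algebra $\cl A$ with an
invariant state. Then
\begin{equation}\label{eq6.2}
\Lambda(\cl A\times_{\alpha,r}G)=
\begin{cases}\Lambda(G)&\text{if $\alpha$ is weakly compact,}\\
\infty&\text{otherwise.}\end{cases}
\end{equation}
\end{cor}

\begin{proof}
Let $\varphi$ be the state and let $(e_\gamma)$ be an approximate identity. The
complete contractions $x\mapsto e_\gamma xe_\gamma$ and $au_g\mapsto\varphi(a)u_g$
factor the identity of $C^*_r(G)$ approximately through $\cl A\times_{\alpha,r}G$.
Hence $\Lambda(G)\le\Lambda(\cl A\times_{\alpha,r}G)$, by Theorem~3.1 of \cite{NS}, and
the rest is Theorem~\ref{thm6.1}.
\end{proof}

Duality extends (\ref{eq1.3}) to coactions. Equivalently, it applies to the reduced
algebras of Fell bundles, \cite{Ex}, and so to twisted and partial crossed products.

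\begin{cor}\label{cor6.3}
Let $\delta$ be a non-degenerate reduced coaction of a countable group $G$ on a
separable $C^*$-algebra $\cl B$, with nuclear fixed point algebra. Then either
$\Lambda(\cl B)\le\Lambda(G)$ or $\Lambda(\cl B)=\infty$.
\end{cor}

\begin{proof}
The minimal projections of $c_0(G)$ give multipliers $p_s$ of
$\cl A=\cl B\times_\delta G$ which sum strictly to $1$, and each $p_s\cl Ap_s$ is
isomorphic to the fixed point algebra. The ideals generated by these corners are
Morita equivalent to them, so they are nuclear. Their sum is dense in $\cl A$, and so
$\cl A$ is nuclear. By Katayama's theorem, \cite{Ka},
$\cl A\times_{\hat\delta,r}G\cong\cl B\otimes K(\ell^2(G))$, which has the same
constant as $\cl B$, \cite{SS1}. Now apply (\ref{eq1.3}).
\end{proof}

\begin{rem}\label{rem6.4}
Free groups have constant $1$, \cite{DH}, so for them the only possible values in
Corollary~\ref{cor6.3} are $1$ and $\infty$. If $\Gamma$ is a lattice in $Sp(n,1)$,
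$n\ge2$, then $\Lambda(C^*_r(\Gamma)\otimes\cl O_2)=2n-1$, \cite{CH,SS1}. This algebra
has no traces, but Corollary~\ref{cor6.3} still shows that it is not the reduced
crossed product of a nuclear algebra by any countable group of smaller
constant.$\hfill\square$
\end{rem}

\begin{cor}\label{cor6.5}
The exact $C^*$-algebra $C^*_r(\bb Z^2\rtimes SL(2,\bb Z))$ is not a quotient of any
$C^*$-algebra with the CBAP.
\end{cor}

\begin{proof}
This algebra is $C(\bb T^2)\times_{\alpha,r}SL(2,\bb Z)$, and it fails the CBAP,
\cite{H}. Since $SL(2,\bb Z)$ is weakly amenable, conditions (i) and (ii) of
Theorem~\ref{thm6.1} are equivalent.
\end{proof}

For commutative algebras, the criterion resembles the definition of an amenable
action, with measures on the space in place of measures on the group.

\begin{cor}\label{cor6.6}
Let a countable weakly amenable group $G$ act on a compact metrizable space $X$. The
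following are equivalent.
\begin{itemize}
\item[(i)] $C(X)\times_{\alpha,r}G$ has the CBAP;
\item[(ii)] $\Lambda_w(L^\infty(X,\mu)\times_\alpha G)<\infty$ for every quasi-invariant
probability measure $\mu$;
\item[(iii)] There are maps $k_n\colon X\to{\rm Prob}(X)$, continuous for the total
variation norm, such that for all $f\in C(X)$ and $g\in G$,
\[
\sup_x\Big|\int f\,dk_n(x)-f(x)\Big|\to0,\qquad \sup_x\|k_n(gx)-gk_n(x)\|\to0 .
\]
\end{itemize}
\end{cor}

\begin{proof}
The algebras $z\cl A^{**}$ of Theorem~\ref{thm6.1} (iv) are those in (ii), so we need
only compare (iii) with weak compactness. The formula $k(x)=S^*(\delta_x)$ identifies
norm limits of finite rank maps $S$ on $C(X)$ with norm continuous maps of $X$ into
the measures, and $\|S\|_{cb}=\sup_x\|k(x)\|$. Thus (iii) implies (\ref{eq1.2}).
Conversely, if $\|S\|\le1$ and $\|S(1)-1\|\le\vp<1$, then the Cauchy--Schwarz
inequality gives $\|\,|k(x)|-k(x)\|\le(2\vp)^{1/2}$. The probability measures
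$|k(x)|/\|k(x)\|$ depend continuously on $x$ and are within $(2\vp)^{1/2}+\vp$ of
$k(x)$, so (\ref{eq1.2}) implies (iii).
\end{proof}

\section{Concluding remarks}\label{sec7}

Suppose that $\cl N$ has an invariant faithful normal tracial state. Composing an
equivariant product map with the vector state of the trace gives an invariant state
on $\cl N\vt\cl N'$, and Day's convexity argument turns this into the almost invariant
vectors which define weak compactness in \cite{OP}. This is the reason for our
terminology. Theorem~\ref{thm5.2} extends the obstruction of \cite{OP,O2} to every
von~Neumann algebra with separable predual that is generated by a representation of a
$C^*$-algebra with the CBAP. For example, the group von~Neumann algebra of
$\bb Z^2\rtimes SL(2,\bb Z)$ cannot be generated in this way.

The inequality in (\ref{eq1.3}) can be strict when there is no invariant state. A
lattice in $Sp(n,1)$ acts amenably on a compact space, and the crossed product is then
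nuclear. Theorem~\ref{thm6.1} decides when the constant is finite, but in the absence
of an invariant state it does not give its value unless $\Lambda(G)=1$.

Nuclearity is not needed for the constant $1$. If $\cl A$ is any unital $C^*$-algebra
and $\Lambda(G)=1$, then $\Lambda(\cl A\times_{\alpha,r}G)=1$ exactly when $\alpha$ is
weakly compact. One direction is Theorem~\ref{thm3.1}. For the other, let $T$ be a
finite rank complete contraction on the crossed product which moves $1$, $u_g$ and
$u_g^*$ by at most $\vp$, and put $T_{s,t}(a)=E(u_s^*T(u_sau_t^*)u_t)$ for
$s,t\in\{e,g\}$. As in (\ref{eq4.3}), $T_{s,t}(a)=V_s^*\sigma(a)W_t$ with contractions
$V_s,W_t$. Then $\|V_s^*W_t-1\|\le\vp$, so $\|V_s-W_t\|\le(2\vp)^{1/2}$, and the map
$S=T_{e,e}$ satisfies
\[
\|g^{-1}\cdot S-S\|_{cb}=\|T_{g,g}-T_{e,e}\|_{cb}\le4(2\vp)^{1/2}.
\]
We do not know whether, for a non-nuclear $\cl A$, a finite value of
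$\Lambda(\cl A\times_{\alpha,r}G)$ is always at most $\Lambda(\cl A)\Lambda(G)$.

Our results reach those second countable locally compact groups $G$ which have an open
normal amenable subgroup $G_0$. If $\cl A$ is separable and nuclear, then
$\cl A\times_{\alpha,r}G$ is graded by $G/G_0$, with a faithful conditional expectation
onto the nuclear algebra $\cl A\times_{\alpha,r}G_0$. Such a grading comes from a reduced
coaction, \cite{Ex}, so by Corollary~\ref{cor6.3} the constant is infinite or at most
$\Lambda(G/G_0)$. For a general locally compact group we have no substitute for the maps
(\ref{eq5.2}), and the corresponding problem is left open.

\begin{thebibliography}{MTT}

\bibitem[A]{A} C. Anantharaman-Delaroche, Amenable correspondences and approximation
properties for von Neumann algebras, {\it Pacific J. Math.} {\bf 171} (1995), 309--341.

\bibitem[AH]{AH} H. Ando and U. Haagerup, Ultraproducts of von Neumann algebras,
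{\it J. Funct. Anal.} {\bf 266} (2014), 6842--6913.

\bibitem[BMO]{BMO} J. Bannon, A. Marrakchi and N. Ozawa, Full factors and co-amenable
inclusions, {\it Comm. Math. Phys.} {\bf 378} (2020), 1107--1121.

\bibitem[BHV]{BHV} R. Boutonnet, C. Houdayer and S. Vaes, Strong solidity of free
Araki--Woods factors, {\it Amer. J. Math.} {\bf 140} (2018), 1231--1252.

\bibitem[BO]{BO} N. P. Brown and N. Ozawa, {\it $C^*$-algebras and finite-dimensional
approximations}, Amer. Math. Soc., Providence, 2008.

\bibitem[C]{C} A. Connes, Classification of injective factors, {\it Ann. of Math.}
{\bf 104} (1976), 73--115.

\bibitem[CH]{CH} M. Cowling and U. Haagerup, Completely bounded multipliers of the
Fourier algebra of a simple Lie group of real rank one, {\it Invent. Math.} {\bf 96}
(1989), 507--549.

\bibitem[DH]{DH} J. De Canni\`ere and U. Haagerup, Multipliers of the Fourier algebras
of some simple Lie groups and their discrete subgroups, {\it Amer. J. Math.} {\bf 107}
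(1985), 455--500.

\bibitem[ER]{ER} E. G. Effros and Z.-J. Ruan, {\it Operator spaces}, Oxford Univ.
Press, 2000.

\bibitem[Ex]{Ex} R. Exel, Amenability for Fell bundles, {\it J. Reine Angew. Math.}
{\bf 492} (1997), 41--73.

\bibitem[H]{H} U. Haagerup, Group $C^*$-algebras without the completely bounded
approximation property, {\it J. Lie Theory} {\bf 26} (2016), 861--887.

\bibitem[H2]{H2} U. Haagerup, The standard form of von Neumann algebras,
{\it Math. Scand.} {\bf 37} (1975), 271--283.

\bibitem[HK]{HK} U. Haagerup and J. Kraus, Approximation properties for group
$C^*$-algebras and group von Neumann algebras, {\it Trans. Amer. Math. Soc.} {\bf 344}
(1994), 667--699.

\bibitem[JX]{JX} M. Junge and Q. Xu, Noncommutative Burkholder/Rosenthal inequalities,
{\it Ann. Probab.} {\bf 31} (2003), 948--995.

\bibitem[Ka]{Ka} Y. Katayama, Takesaki's duality for a non-degenerate co-action,
{\it Math. Scand.} {\bf 55} (1984), 141--151.

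\bibitem[M]{M} A. McKee, Weak amenability for dynamical systems, arXiv:1612.01758.

\bibitem[MTT]{MTT} A. McKee, I. G. Todorov and L. Turowska, Herz--Schur multipliers of
dynamical systems, {\it Adv. Math.} {\bf 331} (2018), 387--438.

\bibitem[NS]{NS} M. M. Nilsen and R. R. Smith, Approximation properties for crossed
products by actions and coactions, {\it Internat. J. Math.} {\bf 12} (2001), 595--608.

\bibitem[O1]{O1} N. Ozawa, Amenable actions and exactness for discrete groups,
{\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 330} (2000), 691--695.

\bibitem[O2]{O2} N. Ozawa, Examples of groups which are not weakly amenable,
{\it Kyoto J. Math.} {\bf 52} (2012), 333--344.

\bibitem[OP]{OP} N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one
Cartan subalgebra, {\it Ann. of Math.} {\bf 172} (2010), 713--749.

\bibitem[PV]{PV} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors
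arising from arbitrary actions of free groups, {\it Acta Math.} {\bf 212} (2014),
141--198.

\bibitem[R]{R} Y. Raynaud, On ultrapowers of non commutative $L_p$ spaces,
{\it J. Operator Theory} {\bf 48} (2002), 41--68.

\bibitem[SS1]{SS1} A. M. Sinclair and R. R. Smith, The Haagerup invariant for tensor
products of operator spaces, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 120} (1996),
147--153.

\bibitem[SS2]{SS2} A. M. Sinclair and R. R. Smith, The completely bounded approximation
property for discrete crossed products, {\it Indiana Univ. Math. J.} {\bf 46} (1997),
1311--1322.

\bibitem[T]{T} M. Takesaki, {\it Theory of operator algebras I, II}, Springer, Berlin,
2002, 2003.

\end{thebibliography}

\end{document}
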